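\documentclass[12pt]{iopart}
\usepackage{amssymb,amsfonts,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\proofstart}{\noindent{\em Proof.}\ }
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title[]{Where the two assumptions of Bell's 1964 theorem must hold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask where in an experiment the two assumptions of Bell's 1964 theorem, locality and predetermination, have to hold in order to conflict with quantum mechanics. They need not concern the same outcomes. If two stations are local, though indeterministic, then a third cannot be deterministic, however nonlocal it is allowed to be; two Bell pairs suffice to show this. We then treat any number of stations, with any list of locality assumptions, regarded as a directed graph, and any set of predetermined stations. There is a conflict if and only if a directed cycle can be reached from a predetermined station. The conflict needs only two settings per station, and can be built from any violation of the CHSH inequality. With more settings, it survives when locality, predetermination and free choice are all weakened, at once, by an arbitrary factor.
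\end{abstract}

\section{Introduction}

In their reply to Gillis, Wiseman, Rieffel and Cavalcanti \cite{WRC16} defend the view \cite{Wis14} that Bell's 1964 theorem \cite{Bel64} has two separate premises. One is locality, in the sense that the probability of an outcome, given any hidden variables, is unaffected by a distant setting. The other is predetermination of outcomes. Their central logical point is that the second does not follow from the first by the argument of Einstein, Podolsky and Rosen (EPR) \cite{EPR35}. Orthodox quantum mechanics is local in this sense, and has perfectly predictable outcomes, without predetermination. Only the stronger notion of local causality \cite{Bel76} yields a contradiction by itself.

Each of the two premises is really a list. Predetermination is one assumption for each measuring station, and locality is one assumption for each ordered pair of stations. The statement that both are needed leaves open which items on the lists are needed.

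Later work has weakened Bell's premises in three main ways. The first retains locality and weakens predetermination. Barrett, Kent and Pironio \cite{BKP06} and Colbeck and Renner \cite{CR08} bound how well an outcome can be predicted, assuming locality in both directions between that station and its partner. The Local Friendliness theorem \cite{Bong20} and the partially deterministic polytopes \cite{Woo14,HWC25} require predetermination for only some settings or stations, but keep locality throughout.

The second way retains predetermination, or outcome independence, at every station, and deletes some of the locality assumptions. This was begun by Jones, Linden and Massar \cite{JLM05}. For three stations, Chaves, Cavalcanti and Aolita \cite{CCA17} showed that quantum correlations exclude every nontrivial class of such models except possibly one, the `circle'. The third way retains outcome independence, and allows free choice \cite{Put14}, or both free choice and locality \cite{VRC25,SW26}, to fail to any degree short of completely.

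In all of these results, some outcome is subject both to a locality assumption and to a determinism-like assumption. Here we show that this is unnecessary, and we find exactly which selections from the two lists conflict with quantum mechanics. We are not aware of an earlier theorem of either kind. The reason for the conflict is that, although locality cannot create predetermination, it can transmit predetermination from one station to the next.

We first fix terminology and treat the simplest new case, with three stations. We then state the general results, prove them, and say where they stop.

\section{Terminology}

There is a finite set of stations. Station $i$ has a setting $x_i$ and an outcome $a_i$, each from a finite set, and we write $x$ and $a$ for the full lists. By $x^{j\to z}$ we mean the list $x$ with $x_j$ replaced by $z$. A {\em phenomenon} is a family of distributions $p(a|x)$. It is {\em no-signalling} if, for each $j$, the joint distribution of the outcomes other than $a_j$ does not depend on $x_j$. It is {\em quantum} if it arises from local measurements on a shared quantum state. A {\em model} of $p$ is a representation
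\beq
p(a|x)=\int P_\lambda(a|x)\,{\rm d}\mu(\lambda),
\eeq
where $\mu$ is a probability measure and each $P_\lambda(\cdot|x)$ is a probability distribution. That $\mu$ does not depend on $x$ is the assumption of free choice.

Station $i$ is {\em predetermined} if $P_\lambda(a_i|x)\in\{0,1\}$ always. Its outcome is then a function of $\lambda$ and of {\em all} the settings, so no locality is implied.

For $j\neq i$, the model obeys the {\em bar} $j\dashv i$ if $P_\lambda(a_i|x)$ does not depend on $x_j$. This is locality in the sense of Ref.~\cite{WRC16} (parameter independence) for one ordered pair. A bar records the {\em absence} of an influence, and it constrains only the marginal distribution at station $i$.

We regard a set $N$ of bars as a directed graph, with an edge from $j$ to $i$ when $j\dashv i$. A {\em lasso} is a sequence of distinct stations $v_0,\ldots,v_m$ with
\beq
v_0\dashv v_1\dashv\cdots\dashv v_m\dashv v_k\qquad\mbox{for some } 0\le k<m .
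\label{lasso}
\eeq
We say that it {\em starts} at $v_0$. A lasso starts at a station precisely when a directed cycle can be reached from that station. Bell's own case is $v_0\dashv v_1\dashv v_0$.

Finally, a {\em box} is a no-signalling phenomenon for two stations with binary settings (inputs) and binary outcomes (outputs). A use of the box {\em wins} if the sum of the outputs modulo 2 equals the product of the inputs. The box violates the Clauser--Horne--Shimony--Holt (CHSH) inequality \cite{CHSH69} if it wins with probability $w>3/4$ for uniformly random inputs. Suitable measurements on a Bell pair win with probability $\cos^2(\pi/8)$ for every pair of inputs.

\section{Locality at two stations versus predetermination at a third}
\label{sec:three}

Alice shares one Bell pair with Bob and another with Charlie. Alice and Bob have settings $x,y\in\{0,\ldots,n-1\}$, and measure their pair to obtain bits $a$ and $b$. Alice then uses $a$ as her input to a CHSH test with Charlie, and obtains a bit $r$. Her outcome is the pair $(a,r)$. Charlie has a setting $z\in\{0,1\}$ and obtains a bit $c$. Define
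\beq
W=\frac12\sum_{z=0}^{1}p(r\oplus c=az\,|\,0,0,z)
\eeq
and the chained Bell expression \cite{Pea70,BC90}
\begin{eqnarray}
I_n&=&\sum_{x=0}^{n-1}p(a\ne b|x,x,0)+\sum_{x=0}^{n-2}p(a\ne b|x+1,x,0)\nonumber\\
&&{}+p(a=b|0,n-1,0).
\end{eqnarray}

\begin{proposition}
If a model obeys $C\dashv A$, $A\dashv B$ and $B\dashv A$, and Charlie is predetermined, then
\beq
4W-3\le I_n .
\label{ineq}
\eeq
Quantum mechanics violates this inequality for every $n\ge3$.
\end{proposition}

\proofstart
The inequality is linear, so it suffices to prove it for each $\lambda$. Let $c_z$ be Charlie's outcome at the settings $(0,0,z)$. For each $z$, the event $r\oplus c_z=az$ concerns only Alice's outcome. By $C\dashv A$, we can evaluate both events in one distribution, that for the settings $(0,0,0)$. Their probabilities sum to $2W$, so they occur together with probability at least $2W-1$. When they do, $a=c_0\oplus c_1$, which is fixed by $\lambda$. Hence $\alpha_0=P_\lambda(a=0|0,0,0)$ satisfies
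\beq
|2\alpha_0-1|\ge4W-3 .
\label{lower}
\eeq
Now keep $z=0$. By the other two bars, $\alpha_x=P_\lambda(a=0|x,y,0)$ does not depend on $y$, and $\beta_y=P_\lambda(b=0|x,y,0)$ does not depend on $x$. We have $|\alpha_x-\beta_y|\le P_\lambda(a\ne b|x,y,0)$ and $|\beta_{n-1}-(1-\alpha_0)|\le P_\lambda(a=b|0,n-1,0)$. Summing along the sequence $\alpha_0,\beta_0,\alpha_1,\ldots,\beta_{n-1},1-\alpha_0$ gives $|2\alpha_0-1|\le I_n$. With (\ref{lower}), this proves (\ref{ineq}).

For the violation, let Alice and Bob share $(|00\rangle+|11\rangle)/\sqrt2$, and measure in the plane of $\sigma_z$ and $\sigma_x$ at Bloch angles $\pi x/n$ and $\pi(y+1/2)/n$. Each of the $2n$ terms of $I_n$ equals $\sin^2(\pi/4n)$. Thus $I_n=2n\sin^2(\pi/4n)$, which is $3-3\sqrt3/2<0.402$ for $n=3$, and is at most $\pi^2/8n<0.31$ for $n\ge4$. The optimal CHSH measurements on the other pair give $4W-3=\sqrt2-1>0.414$.
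\proofend

Charlie's outcome may depend on all three settings here, and nothing is assumed about the determinism of Alice's or Bob's. Predetermination passes from Charlie to Alice, where it meets the locality of Alice and Bob.

The ingredients of this argument are known. The bound $|2\alpha_0-1|\le I_n$ is that of Refs.~\cite{BKP06,CR08}. That a party's two counterfactual CHSH outputs reveal the other party's input is familiar from work on no-cloning \cite{MAG06} and on the information needed for a Bell violation \cite{Paw10}. Outcomes play the part of settings in the work of Fritz \cite{Fri12}. What we add is their use to move predetermination between stations, and this step can be iterated.

\section{What Bell's theorem needs}

Our main result is the following.

\begin{theorem}\label{main}
Let $N$ be any set of bars and $D$ any set of stations.
\begin{enumerate}
\item If no lasso in $N$ starts in $D$, then every no-signalling phenomenon has a model that obeys $N$ and in which the stations in $D$ are predetermined.
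\item If some lasso in $N$ starts in $D$, then there is a quantum phenomenon, with at most two settings per station, that has no such model. A phenomenon with no such model can be built by local operations from shared randomness and copies of any one box that violates the CHSH inequality.
\end{enumerate}
\end{theorem}

The point made in Ref.~\cite{WRC16} is the case $D=\emptyset$, and Bell's theorem is the case of two predetermined stations with both bars. Two further cases deserve mention.

First, call a station {\em local} if all other stations are barred from it. Suppose that $N$ says just that the stations in a set $L$ are local. Every cycle then lies in $L$, and if $i,i'\in L$ are distinct, the cycle $i\dashv i'\dashv i$ can be reached from every station. So there is a conflict with quantum mechanics exactly when $|L|\ge2$ and $D\neq\emptyset$. It makes no difference whether $L$ and $D$ overlap.

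Second, in the circle of Ref.~\cite{CCA17} each of three outcomes may depend on its own setting and on one neighbour's. The bars form a directed triangle. Theorem~\ref{main} excludes this even when two of the three stations are left entirely indeterministic.

The assumptions in part (ii) need not hold even approximately.

\begin{theorem}\label{robust}
For every lasso (\ref{lasso}) and every $0<\gamma\le1$ there is a quantum phenomenon $p$, with $K=\lceil(8/\gamma^5)^{2^m}\rceil$ settings at each station of the lasso, that has the following property. Suppose that $p(a|x)=\int P_\lambda(a|x)\,{\rm d}\mu_x(\lambda)$, and that there is a probability measure $\mu$ such that
\begin{itemize}
\item[(F)] $\mu_x\ge\gamma\mu$ for every $x$;
\item[(L)] $P_\lambda(a_i|x)\ge\gamma P_\lambda(a_i|x^{j\to z})$ for each bar $j\dashv i$ in (\ref{lasso}), all $a_i,x,z$, and $\mu$-almost every $\lambda$.
\end{itemize}
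Then, with $X$ the set of all lists of settings,
\beq
G:=\frac1{|X|}\sum_{x\in X}\int\max_{a_{v_0}}P_\lambda(a_{v_0}|x)\,{\rm d}\mu(\lambda)<\gamma .
\eeq
Again, any box that violates the CHSH inequality can replace the quantum resources.
\end{theorem}

Condition (F) is weak free choice, of the type used in Ref.~\cite{Put14}. Condition (L) lets a distant setting change a probability by a factor as large as $1/\gamma$. The quantity $G$ measures how well the outcome at $v_0$ can be predicted from $\lambda$ and all the settings, and equals 1 under predetermination. When $k\ge1$, the theorem bounds this predictability although no locality at all is assumed of that outcome.

The results extend to Bell's later theorem. Local causality, in its factorized form, is locality together with outcome independence \cite{Jar84}. Call station $d$ {\em outcome independent} if $P_\lambda(a|x)=P_\lambda(a_d|x)P_\lambda(a_{-d}|x)$, where $a_{-d}$ lists the other outcomes.

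\begin{corollary}\label{oi}
Theorem~\ref{main} holds with `outcome independent' in place of `predetermined'.
\end{corollary}

Nor does it help to let the assumptions vary from run to run. Given a model, let $N_\lambda$ be the set of bars obeyed by $P_\lambda$, and $D_\lambda$ the set of stations predetermined by $P_\lambda$.

\begin{corollary}\label{runs}
For any number of stations and any $0<\epsilon\le1$ there is a single quantum phenomenon such that, in every model of it, the probability that some lasso in $N_\lambda$ starts in $D_\lambda$ is less than $\epsilon$.
\end{corollary}

\section{Proving the theorems}

We begin with the construction of models. We then describe one family of experiments, which serves for both Theorem~\ref{main}(ii) and Theorem~\ref{robust}.

\subsection{A model when there is no lasso}

Let $R$ be the set of stations that can be reached from $D$ along bars, including $D$ itself. If $j\in R$ and $j\dashv i$, then $i\in R$. Under the hypothesis of Theorem~\ref{main}(i), $R$ contains no cycle. We can therefore list its members as $i_1,\ldots,i_q$ so that $i$ comes before $j$ whenever $j\in R$ and $j\dashv i$.

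Let $p$ be no-signalling, and let $\lambda=(\omega_1,\ldots,\omega_q)$ be uniform on $[0,1)^q$. For $l=1,\ldots,q$ in turn, divide $[0,1)$ into consecutive half-open intervals with lengths
\beq
p(a_{i_l}\,|\,a_{i_1},\ldots,a_{i_{l-1}},x_{i_1},\ldots,x_{i_l}),
\eeq
and let $a_{i_l}$ be the outcome whose interval contains $\omega_l$. These probabilities are well defined because $p$ is no-signalling and only outcomes of positive probability are selected. This fixes the list $a_R$ of outcomes in $R$. Draw the remaining outcomes at random from their conditional distribution under $p$, given $a_R$ and $x$. By the chain rule this is a model of $p$, and every station in $R$ is predetermined.

Now take a bar $j\dashv i$ in $N$. If $i\in R$, then $j$ is either outside $R$ or later than $i$, so $x_j$ was not used in fixing $a_i$. If $i\notin R$, then $j\notin R$. Hence $a_R$ does not depend on $x_j$, and neither does
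\beq
P_\lambda(a_i|x)=p(a_i,a_R|x)/p(a_R|x),
\eeq
by no-signalling. This proves Theorem~\ref{main}(i). \proofend

\subsection{Writing a message into counterfactual outcomes}

Fix a box with $w>3/4$. We may assume that it wins with probability $w$ for {\em every} pair of inputs $\xi,\zeta$, by a standard randomization \cite{MAG06}. The parties share uniform bits $\sigma,\sigma'$, enter $\xi\oplus\sigma$ and $\zeta\oplus\sigma'$, and add $\xi\sigma'\oplus\sigma\sigma'$ and $\sigma\zeta$ to their respective outputs.

A {\em link} joins a {\em writer}, who holds a string $s$ of $\ell$ bits, to a {\em reader}, who has a setting $z\in\{1,\ldots,K\}$. They share a block of $h$ boxes for each position in $s$ and each pair of settings $z_1<z_2$. In every box of that block, the writer enters the bit of $s$ at that position. The reader enters 1 if $z=z_2$, and 0 otherwise. Let $u$ be the string of all the reader's outputs and $r$ that of the writer's. We say that $(z,u;s,r)$ {\em passes} if, in every block, fewer than $h/4$ of the boxes lose.

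\begin{lemma}\label{link}
For any $K\ge2$, $\ell\ge1$ and $\delta>0$ we can choose $h$ so that the following hold.
\begin{enumerate}
\item For every $z$ and $s$, the link passes with probability at least $1-\delta$.
\item There is a function $\Delta$ such that, if $z\neq z'$ and both $(z,u;s,r)$ and $(z',u';s,r)$ pass, then $s=\Delta(z,u,z',u')$.
\end{enumerate}
\end{lemma}

\proofstart
By Hoeffding's inequality \cite{Hoe63}, a block has $h/4$ or more losses with probability at most $\exp[-2h(w-3/4)^2]$. There are $\ell K(K-1)/2$ blocks, so (i) holds for large $h$.

For (ii), we may take $z<z'$. Consider the block for this pair and for a position at which $s$ has the bit $b$. Its entries satisfy $u_t\oplus r_t=0$ with fewer than $h/4$ exceptions, and $u'_t\oplus r_t=b$ with fewer than $h/4$ exceptions. So $u_t\oplus u'_t=b$ for more than half of the entries, and $\Delta$ can recover each bit by majority.
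\proofend

No message is actually sent, since the reader obtains only one of $u$ and $u'$. But a theory that fixes both of them thereby fixes $s$. (Rohrlich \cite{Roh14} uses blocks of boxes in a related way.)

\subsection{The experiment}

Rename the stations of the lasso $0,1,\ldots,m$, so that its bars are $j-1\dashv j$ for $1\le j\le m$, and $m\dashv k$. Each has $K$ settings. Any other station has one setting and one outcome, and can be ignored.

For $j=m,m-1,\ldots,1$, link $j$ has station $j$ as its writer and station $j-1$ as its reader. The writer's string is $s_j$ and her output is $r_j$. The reader uses his setting $x_{j-1}$, and we call his output $s_{j-1}$, because it is the string that he goes on to write in the next link. The process begins with $s_m=x_m$, written in binary. The links use independent boxes, and each is chosen by Lemma~\ref{link}, with the same $\delta$, for the length of string that it has to carry. The outcomes are
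\beq
a_0=s_0,\qquad a_j=(s_j,r_j)\quad(0<j<m),\qquad a_m=r_m .
\eeq
Thus, if $q_j$ is the no-signalling distribution of link $j$,
\beq
p(a|x)=\prod_{j=1}^m q_j(s_{j-1},r_j\,|\,x_{j-1},s_j).
\eeq
Summing over $r_j$ and then over $s_j$ removes all dependence on $x_j$, so $p$ is no-signalling. If the box is quantum then so is $p$, since each station only measures some of its systems in a way that depends on its own earlier results. For every $x$, each link passes with probability at least $1-\delta$.

\subsection{Passing predictability along a bar}

Take a representation of $p$ that satisfies (F) and (L) for some $\gamma$. A model that obeys the bars of the lasso exactly is the case $\gamma=1$, $\mu_x=\mu$. Let $\Pr$ denote probability when $\lambda$ is drawn from $\mu$, the list $x$ is drawn uniformly and independently, and $a$ is drawn from $P_\lambda(a|x)$. By (F), $\mu\le\mu_x/\gamma$, so for each $j$
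\beq
\Pr[\mbox{link $j$ does not pass}]\le\delta/\gamma .
\label{fail}
\eeq
A {\em guess} for $s_j$ is a measurable function $f(x,\lambda)$, and its {\em success} is $\Pr[s_j=f(x,\lambda)]$. The guess is {\em blind} if it does not depend on $x_m$. The best guess for $s_0$ has success $G$. On the other hand,
\beq
\mbox{a blind guess for $s_m=x_m$ has success at most $1/K$.}
\label{blind}
\eeq
The next two lemmas lead from the one to the other.

\begin{lemma}\label{relay}
Let $1\le j\le m$. Suppose that a guess $f$ for $s_{j-1}$ has success at least $\eta$, and put $\tau=\max\{0,\gamma\eta-\delta\}$. Then there is a guess for $s_j$ with success at least
\beq
\tau^2-\frac{1-\tau}{K-1}.
\eeq
If $f$ is blind, then so is the new guess.
\end{lemma}

\proofstart
Write $x^z$ for $x^{(j-1)\to z}$, and $f_z$ for $f(x^z,\lambda)$. Let $E_z$ be the event that $(z,f_z;s_j,r_j)$ passes. If the guess is correct and link $j$ passes, then $E_z$ occurs for the actual setting $z=x_{j-1}$. So, by (\ref{fail}), the average of $P_\lambda(E_z|x^z)$ over $\lambda$ and over uniform $x$ and $z$ is at least $\eta-\delta/\gamma$.

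For fixed $x$ and $\lambda$, the event $E_z$ is a condition on $a_j$ alone, and it is the same condition at $x$ as at $x^z$. (For $j=m$, note that $s_m=x_m$ is the same in both lists.) Condition (L) for the bar $j-1\dashv j$ therefore gives $P_\lambda(E_z|x)\ge\gamma P_\lambda(E_z|x^z)$. Hence
\beq
t:=\frac1K\sum_{z=1}^K\Pr[E_z]\ge\tau .
\eeq
Let $\nu$ be the number of the events $E_z$ that occur. Its mean is $Kt$, so by convexity the mean of $\nu(\nu-1)$ is at least $Kt(Kt-1)$. But this mean is the sum of $\Pr[E_z\cap E_{z'}]$ over the $K(K-1)$ ordered pairs $z\ne z'$. For some such pair, therefore,
\beq
\Pr[E_z\cap E_{z'}]\ge t^2-\frac{t(1-t)}{K-1}\ge\tau^2-\frac{1-\tau}{K-1},
\eeq
where we used $\tau\le t\le1$. When both events occur, $s_j=\Delta(z,f_z,z',f_{z'})$ by Lemma~\ref{link}(ii). We take this function as the new guess. It is blind if $f$ is.
\proofend

\begin{lemma}\label{close}
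If a guess $f$ for $s_k$ has success at least $\eta$, then there is a blind guess for $s_k$ with success at least $\gamma\eta$.
\end{lemma}

\proofstart
For each setting $z$ of station $m$, the guess $g_z(x,\lambda)=f(x^{m\to z},\lambda)$ is blind. Since $s_k$ is part of $a_k$, condition (L) for the bar $m\dashv k$ gives
\beq
P_\lambda(s_k=g_z\,|\,x)\ge\gamma P_\lambda(s_k=g_z\,|\,x^{m\to z}).
\eeq
Averaged over $\lambda$, $x$ and $z$, the right-hand side is $\gamma$ times the success of $f$. So some $g_z$ has success at least $\gamma\eta$.
\proofend

\subsection{Closing the lasso}

Start with the best guess for $s_0$ and apply Lemma~\ref{relay} for $j=1,\ldots,m$. Just before the step $j=k+1$, apply Lemma~\ref{close}. As $k<m$, the result is a blind guess for $s_m$. It remains to follow its success.

\medskip
\noindent{\em Proof of Theorem~\ref{main}(ii).}
Take $K=2$ and $\delta=3^{-m-1}$, and suppose that there is a model obeying the bars of the lasso with station 0 predetermined. Then $\gamma=1$, so Lemma~\ref{close} loses nothing. Let $e_j$ be the probability that our guess for $s_j$ is wrong, so that $e_0=0$. Lemma~\ref{relay} gives
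\beq
e_j\le(1-\tau^2)+(1-\tau)\le3(1-\tau)\le3(e_{j-1}+\delta).
\eeq
Hence $e_m\le\delta(3+9+\cdots+3^m)<1/2$, which contradicts (\ref{blind}). \proofend

\noindent{\em Proof of Theorem~\ref{robust}.}
Define the decreasing sequence $\theta_0=\gamma$, $\theta_j=\gamma^4\theta_{j-1}^2/8$. Then $1/\theta_m=(\gamma^4/8)(8/\gamma^5)^{2^m}$, so the stated $K$ satisfies $K-1\ge1/\theta_m$. Take $\delta=\gamma^2\theta_m/2$, and suppose that $G\ge\gamma$.

We claim that Lemma~\ref{relay} delivers a guess for $s_j$ with success at least $\theta_j$. Our initial guess for $s_0$ has success at least $\theta_0$. If the claim holds for $j-1$ then, whether or not Lemma~\ref{close} is applied at this point, we may take $\eta=\gamma\theta_{j-1}$ in Lemma~\ref{relay}. This gives $\tau\ge\gamma^2\theta_{j-1}/2$, and so a success of at least
\beq
\frac{\gamma^4\theta_{j-1}^2}{4}-\frac1{K-1}\ge2\theta_j-\theta_m\ge\theta_j .
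\eeq
The blind guess for $s_m$ thus has success at least $\theta_m>1/K$, which contradicts (\ref{blind}). \proofend

\subsection{Outcome independence and varying assumptions}

\noindent{\em Proof of Corollary~\ref{oi}.}
A predetermined station is outcome independent, so part (i) carries over. For part (ii) we apply the usual conversion to determinism \cite{Fin82,Hal11} at the station $d$ where the lasso starts. Adjoin to $\lambda$ an independent uniform $\omega\in[0,1)$. Divide $[0,1)$ into consecutive intervals of lengths $P_\lambda(a_d|x)$, in a fixed order, and let $\omega$ select $a_d$. Draw the other outcomes from $P_\lambda(a_{-d}|x)$. By outcome independence this is a model of the same phenomenon, and $d$ is now predetermined. The marginals at the other stations are unchanged, and the intervals do not depend on any setting barred from $d$. So all the bars still hold, and Theorem~\ref{main}(ii) applies. \proofend

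\noindent{\em Proof of Corollary~\ref{runs}.}
Let $M$ be the number of possible lassos on the stations; if $M=0$ there is nothing to prove. Run the $M$ experiments of Theorem~\ref{robust}, with $\gamma=\epsilon/M$, side by side. Given a model and one lasso, let $\Lambda'$ be the set of $\lambda$ for which that lasso lies in $N_\lambda$ and starts in $D_\lambda$. Fix the settings of the other experiments and discard their outcomes. If $\mu(\Lambda')\ge\gamma$, then the conditional measure $\mu(\cdot|\Lambda')$ satisfies (F) and (L), and gives $G=1$. This contradicts Theorem~\ref{robust}. So $\mu(\Lambda')<\epsilon/M$, and we sum over the lassos. \proofend

\section{What cannot be weakened further}

The Local Friendliness theorem \cite{Bong20} needs predetermination for only one setting at a station, whereas we use two. With the bars of Sec.~\ref{sec:three}, two are necessary. To see this, take any no-signalling phenomenon, and let $\lambda$ be distributed as Charlie's outcome for $z=0$. Whatever $z$ is, draw Alice's and Bob's outcomes from their distribution conditioned on that outcome of Charlie's. Let Charlie report $\lambda$ if $z=0$. Otherwise, draw his outcome from its distribution conditioned on theirs and on the settings. This model reproduces the phenomenon, obeys the three bars, and predetermines Charlie's outcome for $z=0$.

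Similarly, condition (L) bounds a ratio, whereas Refs.~\cite{VRC25,SW26} bound a difference of probabilities and keep outcome independence. Neither kind of result contains the other, and a difference would not do in Theorem~\ref{robust}. Indeed, let $P_\lambda$ be a fully deterministic model of $p$, which exists by Theorem~\ref{main}(i) with $N=\emptyset$. Then $\gamma P_\lambda+(1-\gamma)p$ is also a model. It has $G\ge\gamma$, yet no distant setting changes any station's probabilities by more than $\gamma$.

We make no claim that our general experiments are economical. Their outcome sets grow rapidly along the lasso, and we have not determined which conflicts persist when every outcome is a single bit. Nor have we classified the cases in which a station is predetermined for only some of its settings.

\section{Conclusion}

Wiseman, Rieffel and Cavalcanti \cite{WRC16} argue that Bell's 1964 theorem needs predetermination as a premise in addition to locality. We have determined how much of each it needs: predetermination at one station, and locality along one lasso starting from that station. Every selection of Bell's assumptions that contains no such lasso is consistent with all no-signalling phenomena. Every selection that contains one is refuted by quantum mechanics, with the same criterion for the two halves of local causality.

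Operationalists can thus keep locality everywhere, but they cannot then grant predetermination to every measurement on even one system that can be entangled with others. Realists can keep predetermination at one station, but they must then give up locality somewhere on every cycle that this station reaches, even a cycle of stations which they regard as indeterministic.

\end{document}
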